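\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\def \de{\partial}
\def \om{\omega}
\def \Om{\Omega}
\def \rtri{\mathbb{R}^3}
\def \ep{\varepsilon}
\def \si{\sigma}
\def \Os{\mathcal{O}}
\def \Rn{\mathcal{R}}
\def \We{\mathcal{W}}
\def \M{\mathcal{M}}
\def \LL{\mathcal{L}}
\def \TT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Second grade fluid past an obstacle]{Large steady flows of a second grade fluid past an obstacle and their exact decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady flow of a second grade fluid past a three-dimensional obstacle. For arbitrary Reynolds and Weissenberg numbers we show that every strong solution decays like the Oseen fundamental solution, with no loss in the exponents, and we find its leading term. We construct such solutions for every Reynolds number, provided the Weissenberg number is small. For a body of revolution we also construct them for every Weissenberg number, provided the Reynolds number is small, and without any smallness when the drag is prescribed instead of the velocity at infinity.
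\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of second grade with velocity $v$ and pressure $p$ has the stress tensor
\[
-pI+\mu A+\alpha_1\big(v\cdot\nabla A+A\nabla v+(\nabla v)^TA\big)+\alpha_2A^2
\]
in a steady motion. Here $A=\nabla v+(\nabla v)^T$ and $(\nabla v)_{ij}=\de_jv_i$. We adopt the thermodynamic restrictions $\mu>0$, $\alpha_1>0$, $\alpha_1+\alpha_2=0$ of \cite{DuFo}. If the fluid has density $\varrho$ and passes an obstacle of size $L$ with speed $\beta$, the Reynolds and Weissenberg numbers are $\Rn=\varrho\beta L/\mu$ and $\We=\alpha_1\beta/(\mu L)$. In dimensionless variables the problem reads
\begin{equation}\label{P}
\begin{gathered}
\Rn\,v\cdot\nabla v=\dv T+f,\qquad \dv v=0\qquad\text{in }\Om,\\
v=0\ \text{ on }\de\Om,\qquad v\to e_1\ \text{ as }|x|\to\infty,\\
T=T(v,p)=-pI+A+\We\big(v\cdot\nabla A+(\nabla v)^TA-A(\nabla v)^T\big).
\end{gathered}
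\end{equation}
Throughout, $\Om=\rtri\setminus\mathcal D$ is an exterior domain of class $C^4$, and the obstacle $\mathcal D$ is a nonempty compact subset of the unit ball. This is the problem studied by Konieczny and Kreml \cite{KoKr}; our $p$ and $f$ are $\Rn$ times theirs.

For solenoidal $v$ one has $\dv T=-\nabla p+\Delta v+\We(v\cdot\nabla\Delta v+(\nabla v)^T\Delta v+\frac14\nabla|A|^2)$. The momentum equation is therefore equivalent to
\begin{equation}\label{rot}
-\Delta v+z\times v+\nabla\Pi=f,\qquad z=\curl(\Rn v-\We\Delta v),
\end{equation}
where $\Pi=p+\frac\Rn2|v|^2-\We v\cdot\Delta v-\frac\We4|A|^2$. Taking the curl and writing $\om=\curl v$, we obtain the transport equation
\begin{equation}\label{tr}
z+\We(v\cdot\nabla z-z\cdot\nabla v)=\Rn\om+\We\curl f .
\end{equation}

Put $u=v-e_1$. We call a solution of \eqref{P} \emph{strong} if
\[
u\in L^6(\Om),\qquad\nabla u\in W^{2,2}(\Om),\qquad p\in W^{1,2}_{loc}(\overline\Om).
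\]
The force exerted on the obstacle is $D=\int_{\de\Om}T\nu\,dS$, where the normal $\nu$ points into the fluid. Let $\Os$ be the Oseen fundamental tensor for the operator $-\Delta+\Rn\de_1$, and let
\[
s(x)=|x|-x_1,\qquad \eta(x)=(1+|x|)(1+s(x)).
\]
We consider two classes of external forces:
\begin{itemize}
\item[(A)] $f\in W^{2,2}(\Om)$, $f=\dv H$ and $|f|+|H|\le C(1+|x|)^{-3/2}(1+s(x))^{-1}$;
\item[(B)] $f\in W^{1,\infty}(\Om)$ and $|f|+|\nabla f|\le C\eta^{-3}$.
\end{itemize}

\begin{theo}\label{main}
{\rm(i)} Let $f\in W^{1,2}(\Om)\cap W^{1,4}(\Om)\cap D_0^{-1,2}(\Om)$, which is the case under {\rm(A)} or {\rm(B)}. For every $\Rn_0>0$ there is $\We_0=\We_0(\Om,f,\Rn_0)>0$ such that \eqref{P} has a strong solution whenever $0<\Rn\le\Rn_0$ and $0<\We\le\We_0$.

\smallskip
In the remaining statements $\Rn,\We>0$ are arbitrary and $(v,p)$ is any strong solution.

{\rm(ii)} If $f$ satisfies {\rm(A)} or {\rm(B)}, then
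\begin{equation}\label{sharp}
|u(x)|\le C(1+|x|)^{-1}(1+s(x))^{-1}.
\end{equation}

{\rm(iii)} If $f$ satisfies {\rm(B)}, there is a constant $p_\infty$ such that for $|x|\ge2$
\begin{gather}
|\nabla u(x)|+\|\nabla^2u\|_{W^{1,2}(B_1(x))}\le C\eta(x)^{-3/2},\qquad
\|p-p_\infty\|_{L^2(B_1(x))}\le C|x|^{-2},\label{grad}\\
\Big|u(x)-\Os(x)\Big(\int_\Om f\,dy-D\Big)\Big|\le C\eta(x)^{-3/2}\log|x|.\label{exp}
\end{gather}

{\rm(iv)} If $f=0$, then $D_1=\frac12\int_\Om|A|^2dx>0$ and
\[
\lim_{t\to+\infty}t\,u_1(te_1)=-\frac{D_1}{4\pi},\qquad
\lim_{t\to+\infty}t^2u_1(-te_1)=-\frac{D_1}{4\pi\Rn}.
\]
Thus \eqref{sharp} is attained both in the wake and in front of the obstacle.
\end{theo}

The constants in (ii) and (iii) depend on the data and on the solution. For symmetric obstacles large Weissenberg numbers can be reached as well.

\begin{theo}\label{axi}
Let $\Om$ be simply connected and invariant under rotations about the $x_1$-axis, and let $f=0$.

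{\rm(i)} For every $\We>0$ there is $\Rn_0>0$ such that \eqref{P} has a strong solution for all $0<\Rn\le\Rn_0$.

{\rm(ii)} For all $\Rn,\We,D_*>0$ there is $\beta>0$ such that \eqref{P}, with the velocity $\beta e_1$ at infinity in place of $e_1$, has a strong solution with drag $D_1=D_*$.
\end{theo}

In (ii) the field $v/\beta$ solves \eqref{P} with parameters $\beta\Rn$ and $\beta\We$, so Theorem \ref{main} describes its decay.

\begin{rem}
In \cite{KoKr} a solution is constructed when both $\Rn$ and $\We$ are small, and it is shown to satisfy $|u|\le C_\ep\eta^{-1+\ep}$. The estimate \eqref{sharp} is stated there as the expected one. That solution is strong, and {\rm(A)} is the endpoint $p=\infty$ of the weighted $L^p$ hypothesis of \cite{KoKr}. Hence Theorem \ref{main}{\rm(ii)} removes the $\ep$ for it.
\end{rem}

\begin{rem}
We do not prove existence for all pairs $(\Rn,\We)$ at a prescribed velocity, even for a sphere, and we make no claim of uniqueness. One obstruction to existence is the last term of \eqref{energy} below. For a general obstacle the stretching term in \eqref{tr} is a second one.
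\end{rem}

To our knowledge, the earlier results on \eqref{P}, such as \cite{NSV} and \cite{KoKr}, concern small data. The same is true of the sharp decay obtained in \cite{NoPo} for a different viscoelastic model. Steady fall in a second order fluid was treated in \cite{Va} for zero Reynolds number and small Weissenberg number. For the Navier--Stokes equations the wake estimate goes back to Finn \cite{Finn}, and Babenko \cite{Ba} proved it for all solutions with finite Dirichlet integral. Parts (ii)--(iv) of Theorem \ref{main} are a counterpart of Babenko's theorem. The remainder in \eqref{exp} is the one known in the Newtonian case; see \cite{EiSi}.

The loss in \cite{KoKr} comes from a linear term which is treated as a perturbation of the Oseen system. As in \cite{NoPo}, we keep all linear terms in the principal operator. Here this operator is of third order,
\[
\LL=-\Delta+\de_1(\Rn-\We\Delta).
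\]
We show that its fundamental tensor is an explicit positive average of nonstationary Stokes kernels. The transport equation is then needed only near infinity, to compare $z$ with $\nabla u$. Smallness of the data is replaced by smallness of the tail of $z$, in the manner of Galdi's proof of Babenko's theorem \cite[Chapter X]{Ga}. The last step uses an inequality of the ``3G'' type familiar from potential theory.

For existence we use the splitting \eqref{rot}--\eqref{tr}, which comes from \cite{CiOu,GiSc}, together with the Leray--Schauder degree and Hopf's extension. Theorem \ref{axi} relies on the absence of vortex stretching in flows without swirl (compare \cite{JNTX}), on Leray's argument by contradiction, and on Weinberger's idea \cite{We} of prescribing the force.

\section{Preliminaries}

The norms of $L^q$ and $W^{k,q}$ are denoted by $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. The space $D_0^{-1,2}(\Om)$ consists of those $f$ with $|\int f\cdot\phi|\le C\|\nabla\phi\|_2$ for $\phi\in C_0^\infty(\Om)$. For a function on $\rtri$ we write
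\[
[g]_q(x)=\|g\|_{L^q(B_1(x))}.
\]
Let $x=(x_1,x')$ and $r=|x'|$. Instead of $\eta$ we use the weight
\[
\si(x)=\ell(x_1)+|x'|^2,\qquad \ell(t)=1+|t|+\min\{t,0\}^2 .
\]
The two weights are comparable, since $|x|s(x)$ is comparable to $|x'|^2$ for $x_1\ge0$ and to $|x|^2$ for $x_1<0$. Directly from the definition,
\begin{equation}\label{sig}
\begin{gathered}
\si(x+y)\le2\si(x)+2\si(y),\qquad |\{\si\le t\}|\le Ct^2,\\
c(1+|x|)\le\si(x)\le C(1+|x|)^2 .
\end{gathered}
\end{equation}
In particular, $\si^{-\alpha}\in L^q(\rtri)$ when $\alpha q>2$.

We approximate $\Om$ by the periodic cylinders
\[
\Om_n=\big((\mathbb R/2n\mathbb Z)\times\{r<n\}\big)\setminus\mathcal D,\qquad n\ge5,
\]
with lateral boundary $\Sigma_n$. Suppose that $v=0$ on $\de\Om$ and $v=\beta e_1$ on $\Sigma_n$. Extending $v$ by zero to $\mathcal D$ and using the scale invariance of the Sobolev inequality, we get
\begin{equation}\label{sob}
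|\beta|+\|v-\beta e_1\|_6\le C\|\nabla v\|_2,
\end{equation}
with $C$ independent of $n$.

\subsection{Oseen and Stokes problems}

The Oseen tensor is symmetric and has the following classical properties \cite[Chapter VII]{Ga}, \cite{Fa}. We have $|\Os(x)|\le C|x|^{-1}$ and, for $|x|\ge\frac12$, $|\nabla^j\Os|\le C_j\si^{-1-j/2}$. Moreover,
\begin{equation}\label{Oe1}
\Os e_1=\Psi e_1+\frac1\Rn\nabla\Big(\frac1{4\pi|x|}-\Psi\Big),\qquad \Psi=\frac{e^{-\Rn s(x)/2}}{4\pi|x|}.
\end{equation}
The fundamental tensor of $\LL$ satisfies similar bounds.

\begin{lem}\label{fund}
Let $\Rn,\We>0$. The tensor $E$ with Fourier transform
\[
\widehat E(\xi)=\frac{I-\xi\otimes\xi/|\xi|^2}{|\xi|^2+i\xi_1(\Rn+\We|\xi|^2)}
\]
can be written as $E=E^0+E^\infty$, where
\[
[E^0]_2\le C\si^{-3/2},\qquad[\nabla E^0]_1\le C\si^{-2},\qquad|\nabla^jE^\infty|\le C_j\si^{-1-j/2}\quad(j\ge0).
\]
\end{lem}

\begin{proof}
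Let $\Gamma_\tau$ be the nonstationary Stokes kernel, $\widehat\Gamma_\tau=e^{-\tau|\xi|^2}(I-\xi\otimes\xi/|\xi|^2)$. It satisfies $|\nabla^j\Gamma_\tau(x)|\le C_j(|x|^2+\tau)^{-(3+j)/2}$; see \cite{So}. For $t,\tau>0$ put
\[
k(t,\tau)=\frac1\We\,e^{-(t+\Rn\tau)/\We}\sum_{m=0}^\infty\frac{(\Rn t\tau)^m}{\We^{2m}(m!)^2}>0.
\]
Termwise integration gives, for $\operatorname{Re}\zeta>-1/\We$,
\begin{equation}\label{lap}
\int_0^\infty e^{-\zeta t}k(t,\tau)\,dt=\frac1{1+\We\zeta}\exp\Big(-\frac{\Rn\zeta\tau}{1+\We\zeta}\Big).
\end{equation}
Take $\zeta=i\xi_1$, multiply by $e^{-\tau|\xi|^2}$ and integrate in $\tau$. The result is the reciprocal of the symbol of $\LL$. Since $\int k\,dt=1$ and $|\xi|^{-2}$ is locally integrable, Fubini's theorem yields
\[
E(x)=\int_0^\infty\!\!\int_0^\infty k(t,\tau)\,\Gamma_\tau(x-te_1)\,dt\,d\tau .
\]
Let $E^0$ and $E^\infty$ be the parts with $\tau<1$ and $\tau>1$.

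Put $\theta=|t-\Rn\tau|(1+\tau)^{-1/2}$. For $\zeta=\pm(2\We)^{-1}(1+\tau)^{-1/2}$, formula \eqref{lap} gives
\[
\int_0^\infty e^{-\zeta(t-\Rn\tau)}k\,dt=\frac1{1+\We\zeta}\exp\Big(\frac{\Rn\We\zeta^2\tau}{1+\We\zeta}\Big)\le C .
\]
Hence $\int(1+\theta)^mk\,dt\le C_m$ for every $m$, uniformly in $\tau$.

For $\tau>1$ we have
\[
C(1+\theta)^2(|x-te_1|^2+\tau)\ge1+\tau+|x-\Rn\tau e_1|^2\ge c\big(\si(x)+(x_1-\Rn\tau)^2\big).
\]
Therefore
\[
|\nabla^jE^\infty(x)|\le C\int_{\mathbb R}\big(\si(x)+(x_1-\Rn\tau)^2\big)^{-(3+j)/2}d\tau=C\si(x)^{-1-j/2}.
\]
For $\tau<1$ we have $1+|x|\le C(1+\theta)(1+|x-te_1|)$ and
\[
[\Gamma_\tau]_2(x)\le C\tau^{-3/4}(1+|x|)^{-3},\qquad[\nabla\Gamma_\tau]_1(x)\le C\tau^{-1/2}(1+|x|)^{-4}.
\]
Minkowski's inequality and \eqref{sig} give the bounds for $E^0$.
\end{proof}

\begin{lem}\label{stokes}
Let $\Lambda$ be $\rtri$, $\Om$ or $\Om_n$, and let $\Lambda_j=\Lambda\cap B_j(x)$ with $x\in\Lambda$. Let $v\in W^{1,2}_{loc}(\overline\Lambda)$ be solenoidal and constant on each component of $\de\Lambda$. Then, with $C$ independent of $x$ and $n$,
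\begin{align}
\|\nabla v\|_{W^{1,4}(\Lambda_1)}&\le C\big(\|g\|_{L^4(\Lambda_2)}+\|\nabla v\|_{L^2(\Lambda_2)}\big)\quad\text{if }-\Delta v+\nabla\Pi=g,\label{S1}\\
\|\nabla v\|_{W^{2,2}(\Lambda_1)}&\le C\big(\|\curl\Delta v\|_{L^2(\Lambda_2)}+\|\nabla v\|_{L^2(\Lambda_2)}\big).\label{S2}
\end{align}
\end{lem}

\begin{proof}
Cover $\Lambda_1$ by balls and boundary patches of a fixed small size. On each of them subtract from $v$ its mean or its boundary value. Then \eqref{S1} is the local $W^{2,4}$ estimate for the Stokes system \cite[Sections IV.4, IV.5]{Ga}.

On a contractible Lipschitz patch the solenoidal field $-\curl\Delta v$ equals $\curl g$ for some $g$ with $\|g\|_{1,2}\le C\|\curl\Delta v\|_2$; see \cite[Section I.3]{GiRa}. Thus $\Delta v+g$ is a gradient, and \eqref{S2} follows from the local $W^{3,2}$ estimate for the Stokes system.
\end{proof}

\subsection{Convolutions with anisotropic weights}

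By \eqref{sig}, $\si^{-\alpha}$ belongs to weak $L^{2/\alpha}$. The weak Young inequality gives
\begin{equation}\label{HLS}
\|\si^{-\alpha}*g\|_{q_1}\le C\|g\|_q,\qquad\frac1{q_1}=\frac1q+\frac\alpha2-1,\quad 1<q<q_1<\infty,\quad0<\alpha<2.
\end{equation}
Next, let $w$ be one of the weights $\si^{-\alpha}$ or $(1+|x|)^{-2}$. Then
\begin{equation}\label{amal}
\begin{aligned}
{}[K]_2\le w\quad&\Longrightarrow\quad[K*g]_\infty\le Cw*[g]_2,\\
[K]_1\le w\quad&\Longrightarrow\quad[K*g]_2\le Cw*[g]_2 .
\end{aligned}
\end{equation}
To see this, write $K=|B_1|^{-1}\int K1_{B_1(y)}dy$ and apply Young's inequality to each piece. On $B_1(x)$ the piece with index $y$ involves only the values of $g$ in $B_2(x-y)$. This ball is covered by finitely many unit balls, and bounded translations change $w$ by a bounded factor.

Estimates of the following kind are studied systematically in \cite{Fa,KrNoPo}. We include the short proofs. Put $\si_*=(1+|x|)^{-1/2}\si^{-1}$, which is comparable to the weight in (A). Note that $\si_*\in L^{3/2}\cap L^2$.

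\begin{lem}\label{conv}
{\rm(a)} If $\alpha,\alpha'>0$ and $\alpha+\alpha'>2$, then
\[
\si^{-\alpha}*\si^{-\alpha'}\le C\si^{-\min\{\alpha,\alpha',\alpha+\alpha'-2\}},
\]
with an additional factor $\log(1+\si)$ when $\max\{\alpha,\alpha'\}=2$.

{\rm(b)} $\si^{-3/2}*\si_*\le C\si^{-1}$.

{\rm(c)} $(1+|\cdot|)^{-2}*\si^{-5/2}\le C(1+|x|)^{-2}$.
\end{lem}

\begin{proof}
Let $S=\si(x)$. By \eqref{sig}, $\si(y)\le S/4$ implies $\si(x-y)\ge S/4$.

(a) The region $\si(y)\le S/4$ contributes at most $CS^{-\alpha}\int_{\si\le S}\si^{-\alpha'}$, and the region $\si(x-y)\le S/4$ is symmetric. By H\"older's inequality the rest contributes at most $\int_{\si\ge S/4}\si^{-\alpha-\alpha'}$. The volume bound in \eqref{sig} gives the claim.

(b) Integrating first in $y'$, we find
\[
\int_{\si\le S}\si_*\,dy\le C\int_{1+|t|\le S}(1+|t|)^{-1/2}\log\frac S{1+|t|}\,dt\le CS^{1/2}.
\]
So the region $\si(y)\le S/4$ contributes at most $CS^{-1}$. In its complement, $\si(y)\ge c(S+\ell(y_1))$ and $1+|y|\ge c(S^{1/2}+|y_1|)$. After integration in $y'$ it remains to bound
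\[
\int_{\mathbb R}\ell(x_1-t)^{-1/2}(S^{1/2}+|t|)^{-1/2}(S+\ell(t))^{-1}dt .
\]
Let $t_0=2|x_1|+S^{1/2}$. The part $|t|\le t_0$ is at most
\[
S^{-1}\int_{|t|\le t_0}|x_1-t|^{-1/2}(S^{1/2}+|t|)^{-1/2}dt\le CS^{-1},
\]
as one sees separately for $|x_1|\le S^{1/2}$ and $|x_1|>S^{1/2}$. For $t>t_0$ the integrand is at most $CS^{-1}t^{-3/2}$, and for $t<-t_0$ it is at most $C|t|^{-3}$. Both tails are bounded by $CS^{-1}$.

(c) For $|x-y|\ge|x|/2$ use $\si^{-5/2}\in L^1$. Otherwise $\si(y)\ge c(1+|x|+|y'|^2)$. Integration in $y_1$ then leaves
\[
C\int_{\mathbb R^2}|x'-y'|^{-1}(1+|x|+|y'|^2)^{-5/2}dy'\le C(1+|x|)^{-2}.\qedhere
\]
\end{proof}

\subsection{Transport equation}

The first lemma is used near infinity and requires no smallness of $\We$.

\begin{lem}\label{far}
Let $V$ be a bounded, Lipschitz, solenoidal field on $\rtri$ with $\nabla V\to0$ at infinity. Let $Z,g\in L^2(\rtri)$ satisfy $Z+\We(V\cdot\nabla Z-Z\cdot\nabla V)=g$ outside a ball. Then for some $\kappa>0$
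\[
[Z]_2\le Ce^{-\kappa|\cdot|}*[g]_2+Ce^{-\kappa|x|}.
\]
\end{lem}

\begin{proof}
By the commutator lemma \cite[Lemma II.1]{DiLi}, outside the ball we have
\[
|Z|^2+\tfrac\We2\dv(|Z|^2V)=\We(Z\cdot\nabla V)\cdot Z+g\cdot Z .
\]
Choose a cut-off function $\chi$, equal to $1$ near infinity, on whose support this identity holds and $\We|\nabla V|\le\frac14$. Choose $\kappa$ with $\kappa\We\|V\|_\infty\le\frac14$. Testing with $\chi(y)^2e^{-2\kappa|x-y|}$ gives
\[
\|\chi e^{-\kappa|x-\cdot|}Z\|_2\le C\|e^{-\kappa|x-\cdot|}g\|_2+Ce^{-\kappa|x|}.
\]
By Minkowski's inequality, the first term on the right is at most $C(e^{-\kappa|\cdot|}*[g]_2)(x)$. On the bounded set where $\chi\ne1$ we simply use $Z\in L^2$.
\end{proof}

In $\Om_n$ we solve the transport equation along trajectories. Let $v\in C^1(\overline{\Om_n})$ be solenoidal and tangent to the boundary, and let $\varphi_t$ be its volume preserving flow. For a solenoidal field $g\in L^4(\Om_n)$ and $\tau\ge0$ put
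\begin{equation}\label{Tdef}
g_t=(\nabla\varphi_t\,g)\circ\varphi_{-t},\qquad \TT_{v,\tau}g=\int_0^\infty e^{-t}g_{\tau t}\,dt .
\end{equation}

\begin{lem}\label{lagr}
If $\|g_{\tau t}\|_4\le Ce^{t/2}$, then $y=\TT_{v,\tau}g$ is solenoidal and
\[
y+\tau\curl(y\times v)=g.
\]
This assumption holds when $\tau\|\nabla v\|_\infty\le\frac12$, and in that case $\|y\|_q\le2\|g\|_q$ for $q=2,4$. The part of the integral \eqref{Tdef} over a bounded interval depends continuously in $L^4$ on $(v,\tau,g)\in C^1\times[0,\infty)\times L^4$.
\end{lem}

\begin{proof}
For a test field $\phi$ we have $\int g_t\cdot\phi=\int g\cdot(\nabla\varphi_t)^T(\phi\circ\varphi_t)$. Taking $\phi$ to be a gradient shows that $\dv g_t=0$. Differentiating in $t$ gives $\de_tg_t=-\curl(g_t\times v)$ in distributions. The equation for $y$ follows by integration by parts in $t$.

The bounds follow from $|\nabla\varphi_t|\le e^{t\|\nabla v\|_\infty}$. Finally, $\varphi_t$ depends continuously in $C^1$ on $v\in C^1$. Approximating $g$ by continuous fields gives the last claim.
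\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Existence of a solution}\label{ex}

Let $\delta$ be the distance to $\de\Om$. For small $\ep>0$, Hopf's construction gives a smooth function $\theta(\delta)$ which equals $1$ near $\delta=0$, vanishes for $\delta\ge\ep$, and satisfies $\delta|\theta'|+\delta^2|\theta''|\le\ep$. The field
\[
h=\tfrac12\curl\big((1-\theta)\,e_1\times x\big)
\]
is solenoidal, vanishes near $\de\Om$, equals $e_1$ outside $\Om'=\Om\cap B_2$, and satisfies $|\nabla h|\le C\ep\delta^{-2}$. By Hardy's inequality we can fix $\ep$ so that
\begin{equation}\label{hopf}
\Rn_0\Big|\int v\cdot(v\cdot\nabla h)\Big|\le\tfrac14\|\nabla v\|_2^2\qquad\text{whenever }v=0\text{ on }\de\Om .
\end{equation}

Let $\chi_n$ be a standard cut-off function, equal to $1$ on $B_{n/2}$ and supported in $B_n$, and let $f_n=\chi_nf$. The fields $f_n$ are bounded in $W^{1,2}\cap W^{1,4}$. Since $\|\nabla\chi_n\|_3\le C$, inequality \eqref{sob} gives $|\int f_n\cdot w|\le C\|\nabla w\|_2$ for $w\in W_0^{1,2}(\Om_n)$.

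Let $X$ be the affine space of solenoidal $v\in W^{2,4}(\Om_n)$ with $v=0$ on $\de\Om$ and $v=e_1$ on $\Sigma_n$. For $\lambda\in[0,1]$ and $v\in X$ with $\We\|\nabla v\|_\infty\le\frac12$, define
\begin{equation}\label{map}
z=\lambda\TT_{v,\lambda\We}(\Rn\om+\We\curl f_n).
\end{equation}
Let $\M_\lambda v\in X$ be the solution $\tilde v$ of the Stokes problem
\[
-\Delta\tilde v+\nabla\Pi=f_n-z\times v,
\]
with periodic pressure. The embedding $W^{2,4}\subset C^1$ is compact. So by Lemma \ref{lagr} and \eqref{S1}, the map $(\lambda,v)\mapsto\M_\lambda v$ is continuous and compact.

At a fixed point, $\curl(z\times v)=\Delta\om+\curl f_n$. Inserting this in the equation for $z$ given by Lemma \ref{lagr}, we find
\begin{equation}\label{fix}
z=\lambda\curl(\Rn v-\We\Delta v).
\end{equation}
Thus $v$ solves \eqref{rot} in $\Om_n$ with parameters $\lambda\Rn$ and $\lambda\We$. We now estimate $J=\|\nabla v\|_2$ and $M=\|\nabla v\|_\infty$ at fixed points. The constants will be independent of $n$, $\lambda$, $\Rn\le\Rn_0$ and $\We\le1$.

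Testing the equation with $v-h$ gives
\[
J^2\le C(1+J)+\Big|\int(z\times v)\cdot h\Big|.
\]
Both $v\times h$ and $w=\curl(v\times h)=h\cdot\nabla v-v\cdot\nabla h$ vanish on $\de\Om_n$; on $\Sigma_n$ this is because $\de_1v=0$ there. Hence, by \eqref{fix},
\[
\int(z\times v)\cdot h=\lambda\int(\Rn v-\We\Delta v)\cdot w=-\lambda\Rn\int v\cdot(v\cdot\nabla h)+\lambda\We\int\nabla v:\nabla w .
\]
In the last integral the term with second derivatives of $v$ is $\frac12\int h\cdot\nabla|\nabla v|^2=0$. All other terms contain derivatives of $h$. Using \eqref{hopf} and the Poincar\'e inequality in $\Om'$, we arrive at
\begin{equation}\label{energy}
\tfrac34J^2\le C(1+J)+C_1\We\|\nabla v\|_{L^2(\Om')}^2 .
\end{equation}
Thus $J\le C$ if $C_1\We\le\frac14$.

By Lemma \ref{lagr} and interpolation, $\|z\|_2\le C$ and $\|z\|_4\le C(1+M)^{1/2}$. Averaging over balls of radius $(1+M)^{-2/3}$ and using \eqref{sob}, we get $\|v\|_\infty\le C(1+M)^{1/3}$. Now \eqref{S1} and the Sobolev embedding give
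\[
M\le C(1+\|z\|_4\|v\|_\infty)\le C(1+M)^{5/6}.
\]
Hence $M\le M_0$, with $M_0$ depending only on $\Om$, $f$ and $\Rn_0$. By \eqref{S1} also $\|v\|_{2,4}\le N_n$ for some constant $N_n$.

Let $\We_0=\min\{(4C_1)^{-1},(2M_0+2)^{-1}\}$. For $\We\le\We_0$ the homotopy $\M_\lambda$ is defined on the closure of
\[
\{v\in X:\ \|\nabla v\|_\infty<M_0+1,\ \|v\|_{2,4}<N_n+1\},
\]
and it has no fixed point on the boundary of this set. The map $\M_0$ is constant. Its value lies in the set, because the estimates above need no smallness when $z=0$. By the Leray--Schauder degree, $\M_1$ has a fixed point $v_n$.

Since $\We\curl\Delta v_n=\Rn\curl v_n-z_n$, summation of \eqref{S2} and \eqref{sob} give
\[
\|v_n-e_1\|_6+\|\nabla v_n\|_{2,2}\le C(\We),
\]
uniformly in $n$. A subsequence converges weakly in $W^{3,2}_{loc}(\overline\Om)$ and strongly in $C^1_{loc}(\overline\Om)$. The pressure gradients are bounded in $L^2_{loc}(\overline\Om)$. We can therefore pass to the limit in \eqref{rot} and obtain a strong solution. This proves (i).

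\subsection{Weighted estimates}

From now on $\Rn,\We>0$ are arbitrary and $(v,p)$ is any strong solution. By the Sobolev embedding, $u$ and $\nabla u$ are bounded and tend to zero at infinity.

Let $\chi$ be a smooth function which vanishes on a neighbourhood of $\overline{B_2}$ and equals $1$ on a neighbourhood of $\{|x|\ge3\}$. The flux of $u$ through spheres enclosing $\mathcal D$ is zero. Correcting $\chi u$ by Bogovskii's operator \cite[Section III.3]{Ga}, we obtain a solenoidal field $U\in L^6(\rtri)$ with $\nabla U\in W^{2,2}(\rtri)$ and $U=u$ for $|x|\ge3$. Put
\[
V=e_1+U,\qquad m=\Rn U-\We\Delta U,\qquad Z=\curl m,
\]
\[
F=\dv\big(\Rn V\otimes V-T(V,\chi p)\big).
\]
Then $F\in L^2_{loc}(\rtri)$ and $F=f$ for $|x|>3$. From \eqref{rot} and the identity $Z\times e_1=\de_1m-\nabla m_1$ we get, in all of $\rtri$,
\begin{equation}\label{whole}
\LL U+\nabla P=G:=F-Z\times U,
\end{equation}
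where $P=\chi p+\frac\Rn2|U|^2-\We U\cdot\Delta U-\frac\We4|\nabla U+(\nabla U)^T|^2$. We shall estimate the three bounded functions
\[
a=[U]_\infty\in L^6,\qquad b=[\nabla U]_2\in L^2,\qquad c=[Z]_2\in L^2 .
\]

\emph{Step 1. Integral inequalities.} Under (A) or (B) we have $[G]_2\le[F]_2+ac\in L^{3/2}$. Lemma \ref{fund}, \eqref{amal} and \eqref{HLS} show that $E*G\in L^6$. The field $Y=U-E*G$ is solenoidal and $\curl\LL Y=0$, so $\Delta\LL Y=0$. The symbol of $\Delta\LL$ vanishes only at the origin. Hence $Y$ is a polynomial in $L^6$, that is,
\[
U=E*G .
\]

We claim that
\begin{equation}\label{force}
[E*F]_\infty\le C\si^{-1},\qquad[\nabla E*F]_2\in L^{12/7},\qquad[\chi\curl f]_2\in L^{12/7}.
\end{equation}
Under (B) we have $[F]_2\le C\si^{-3}$. The claim then follows from Lemma \ref{conv}(a), which also gives $[\nabla E*F]_2\le C\si^{-3/2}$.

Under (A) write $F=F_0+F_1$ with $F_1=\dv(\chi H)$. The part $F_0\in L^2$ has compact support and is treated as in case (B). For the other part,
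\[
E*F_1=E^0*F_1+\nabla E^\infty*(\chi H),\qquad|F_1|+|\chi H|\le C\si_* .
\]
Thus $[E*F_1]_\infty\le C\si^{-3/2}*\si_*\le C\si^{-1}$ by Lemma \ref{conv}(b). Also $[\nabla E*F_1]_2\le C\si^{-2}*\si_*$, and this belongs to $L^{12/7}$ because $\si^{-2}\in L^{12/11}$ and $\si_*\in L^{3/2}$. Finally, for $|x|>2$,
\[
[\nabla f]_2(x)\le C\si_*(x)^{1/2}\|f\|_{W^{2,2}(B_1(x))}^{1/2},
\]
which is a product of a function in $L^3$ and a function in $L^4$. This proves \eqref{force}.

We now use $U=E*G$, and we apply Lemma \ref{far} to \eqref{tr}. This gives
\begin{align}
a&\le C_2\,\si^{-1}*(ac)+C\si^{-1},\label{a}\\
b&\le C\si^{-3/2}*(ac)+[\nabla E*F]_2,\label{b}\\
c&\le Ce^{-\kappa|\cdot|}*\big(b+[\chi\curl f]_2\big)+Ce^{-\kappa|x|}.\label{c}
\end{align}

\emph{Step 2. Better integrability.} Let $c_\rho=c\,1_{\{|x|>\rho\}}$ and consider the positive operator
\[
\mathcal S\phi=C_2\,\si^{-1}*(c_\rho\phi).
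\]
The function $a(c-c_\rho)$ is bounded and has bounded support. So \eqref{a} gives $a\le\mathcal Sa+C_\rho\si^{-1}$.

By H\"older's inequality and \eqref{HLS}, the norm of $\mathcal S$ in $L^3$ and in $L^6$ is at most $C\|c_\rho\|_2$. This is less than $\frac12$ for all large $\rho$. Then $\mathcal S^ja\to0$ in $L^6$, and iteration yields
\begin{equation}\label{neu}
a\le C_\rho\sum_{j=0}^\infty\mathcal S^j\si^{-1}.
\end{equation}
Since $\si^{-1}\in L^3$, we conclude that $a\in L^3$ and hence $ac\in L^{6/5}$. Now \eqref{b}, \eqref{HLS} and \eqref{force} give $b\in L^{12/7}$. By \eqref{c}, also $c\in L^{12/7}$.

\emph{Step 3. The velocity.} The first inequality in \eqref{sig} can be written as
\[
\frac{\si(x)}{\si(x-y)\si(y)}\le\frac2{\si(x-y)}+\frac2{\si(y)}.
\]
Since $\si^{-1}\in L^{12/5}$, it implies
\[
\mathcal S\si^{-1}\le4C_2\|\si^{-1}\|_{12/5}\|c_\rho\|_{12/7}\,\si^{-1}\le\tfrac12\si^{-1}
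\]
for large $\rho$. By \eqref{neu}, $a\le C\si^{-1}$. This proves (ii).

\emph{Step 4. Derivatives and pressure.} Assume (B). We insert \eqref{b} in \eqref{c} and use $e^{-\kappa|\cdot|}*\si^{-3/2}\le C\si^{-3/2}$. This gives
\[
b+c\le C\si^{-3/2}*(\si^{-1}c)+C\si^{-3/2}.
\]
Starting from $c\le C$, Lemma \ref{conv}(a) gives $b+c\le C\si^{-\alpha}$ successively for $\alpha=\frac12,1,\frac54,\frac32$. Since $\We\curl\Delta U=\Rn\curl U-Z$, estimate \eqref{S2} yields
\[
\|\nabla U\|_{W^{2,2}(B_1(x))}\le C\si(x)^{-3/2}.
\]
With the Sobolev embedding this is the first estimate in \eqref{grad}.

We now have $[G]_2\le C\si^{-5/2}$. By \eqref{whole}, $\nabla P\in L^2$ and $\Delta P=\dv G$. Hence
\[
P=p_\infty-\nabla(4\pi|x|)^{-1}*G
\]
for some constant $p_\infty$. By \eqref{amal} and Lemma \ref{conv}(c), $[P-p_\infty]_2\le C(1+|x|)^{-2}$. Since $[P-\chi p]_2\le C\si^{-2}$, the second estimate in \eqref{grad} follows.

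\subsection{The leading term}

We continue to assume (B). We have
\begin{align*}
(Z\times U)_i&=\de_j(U_jm_i)-\de_i(U\cdot m)+m\cdot\de_iU,\\
m\cdot\de_iU&=\tfrac12\de_i\big(\Rn|U|^2+\We|\nabla U|^2\big)-\We\,\de_j(\de_jU\cdot\de_iU).
\end{align*}
So $Z\times U=\dv N$ with $[N]_2\le C\si^{-2}$, and \eqref{whole} becomes the Oseen system
\[
-\Delta U+\Rn\de_1U+\nabla P=F-\dv N+\We\de_1\Delta U=:G_0 .
\]
Here $[G_0]_2\le C\si^{-3/2}$, which belongs to $L^{3/2}$. As in Step 1, $U=\Os*G_0$.

By a smooth cut-off write $\Os=\Os^0+\Os^\infty$, where $\Os^0\in L^2$ is supported in $B_1$ and $|\nabla^j\Os^\infty|\le C_j\si^{-1-j/2}$. Then $|\Os^0*G_0|\le C\si^{-3/2}$. We integrate by parts once in the term with $N$ and twice in the term with $\de_1\Delta U$. Lemma \ref{conv}(a) then gives
\[
|\Os^\infty*(G_0-F)|\le C\si^{-3/2}*\si^{-2}\le C\si^{-3/2}\log(1+\si).
\]

It remains to compare $\Os^\infty*F$ with $\Os^\infty\int F$ for large $|x|$. Let $S=\si(x)$. If $\si(y)\le S/4$, then $\si\ge S/4$ on the segment from $x$ to $x-y$. Hence
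\[
|\Os^\infty(x-y)-\Os^\infty(x)|\le C|y|S^{-3/2}\le C\si(y)S^{-3/2}.
\]
This region contributes at most $CS^{-3/2}\log S$. In its complement $|F(y)|\le C\si(y)^{-3}$, and the contribution is at most
\[
CS^{-3/2}(\si^{-1}*\si^{-3/2})(x)+CS^{-1}\int_{\si>S/4}\si^{-3}\le CS^{-3/2}.
\]
The tensors $\Rn V\otimes V-T(V,\chi p)$ and $\Rn v\otimes v-T(v,p)$ have the same flux through large spheres. By the divergence theorem, $\int_{\rtri}F=\int_\Om f-D$. This proves \eqref{exp} and completes (iii).

Finally let $f=0$, and normalize $p_\infty=0$, which does not change $D$. Since $T$ is symmetric and $((\nabla v)^TA-A(\nabla v)^T):A=0$, we have
\[
T:\nabla v=\tfrac12|A|^2+\tfrac\We4\dv(|A|^2v).
\]
Multiply \eqref{P} by $\chi_nu$, with $\chi_n$ as in Section \ref{ex}, and integrate by parts. As $u=-e_1$ on $\de\Om$, we get
\[
\Big|D_1-\frac12\int_\Om\chi_n|A|^2\Big|\le\frac Cn\int_{n/2<|x|<n}\big(|T||u|+|u|^2+|A|^2\big).
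\]
By \eqref{grad}, $[T]_2\le C\si^{-1}$ for large $|x|$. So the right-hand side is at most $Cn^{-1}\log n$, and $D_1=\frac12\int|A|^2$. This is positive, because the boundary conditions exclude a rigid motion.

By \eqref{Oe1}, for $t>0$,
\[
\Os(te_1)e_1=\frac{e_1}{4\pi t},\qquad\Os(-te_1)e_1=\frac{e_1}{4\pi\Rn t^2}+O(e^{-\Rn t}).
\]
Inserting this in \eqref{exp} proves (iv). \qed

\section{The proof of Theorem \ref{axi}}

\subsection{Estimates for flows without swirl}

Call a field \emph{symmetric} if $v(Qx)=Qv(x)$ for all orthogonal matrices $Q$ with $Qe_1=e_1$. The field $h$ is symmetric. For symmetric $v$ we have $\om=\gamma\,e_1\times x$ with an axisymmetric scalar $\gamma$. Since $(e_1\times x)\cdot\nabla\om=e_1\times\om$, we have
\[
|\gamma|=|\om|/r\le|\nabla\om| .
\]
The flow of $v$ commutes with rotations about the axis. Hence $\om_t=(\gamma\circ\varphi_{-t})\,e_1\times x$ in \eqref{Tdef}, and
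\begin{equation}\label{y}
y:=\TT_{v,\tau}\om=(e_1\times x)\int_0^\infty e^{-t}\gamma\circ\varphi_{-\tau t}\,dt .
\end{equation}
In particular $\|\om_t\|_4\le Cn\|v\|_{2,4}$ for all $t$.

It follows that Lemma \ref{lagr} applies with no restriction on $\nabla v$, and that the tail of the integral is uniformly small on bounded subsets of $W^{2,4}$. Thus $\M_\lambda$, with $z=\lambda\Rn y$ and $\tau=\lambda\We$, is a compact homotopy on the whole symmetric part of $X$. It preserves symmetry by uniqueness for the Stokes problem. Its fixed points satisfy \eqref{fix}, and therefore
\begin{equation}\label{axeq}
\We\Delta\om=\Rn(\om-y).
\end{equation}
For $\lambda=0$ both sides of \eqref{axeq} vanish.

\begin{lem}\label{axlem}
Fix $\We,\Rn_1>0$, and let $0<\Rn\le\Rn_1$ and $0\le\tau\le\We$. Let $v\in W^{2,4}(\Om_n)$ be symmetric and solenoidal, with $v=0$ on $\de\Om$ and $v=\beta e_1$ on $\Sigma_n$. Suppose that \eqref{y} and \eqref{axeq} hold, and put $J=\|\nabla v\|_2$. Then
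\[
\|y/r\|_2\le\|\gamma\|_2\le CJ .
\]
If $J\le J_0$, then $\|\nabla v\|_{2,2}\le C(J_0)$. The constants do not depend on $n$, $\Rn$, $\tau$ or $\beta$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{y}. Using \eqref{axeq} and summing \eqref{S2} along the axis, we get
\[
\|\nabla v\|_{W^{2,2}(r<2)}\le C(\|\gamma\|_2+J).
\]
On the other hand, by interpolation, for every $\ep>0$,
\[
\|\gamma\|_2\le\|\om\|_2+\|\nabla\om\|_{L^2(r<2)}\le\ep\|\nabla v\|_{W^{2,2}(r<2)}+C_\ep J .
\]
A small $\ep$ gives $\|\gamma\|_2\le CJ$.

Now let $J\le J_0$. A ball $B_2(x)$ has at least $c(1+r)$ disjoint rotated copies, where $r=|x'|$. Therefore
\[
\|y\|_{L^2(\Om_n\cap B_2(x))}\le C(1+r)^{1/2}\|y/r\|_2\le C(1+r)^{1/2}.
\]
By \eqref{S2}, \eqref{sob} and the Sobolev embedding, $|v|\le C(1+r)^{1/2}$. So $(1+r)^{1/2}$ changes at a bounded rate along trajectories, and
\[
r(x)\le C(1+t)^2\big(1+r(\varphi_{-\tau t}x)\big).
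\]
Inserting this in \eqref{y}, we find $\|y\|_2\le C\|(1+r)\gamma\|_2\le C$. Now sum \eqref{S2} over $\Om_n$.
\end{proof}

\subsection{Prescribed velocity}

Fix $\We$, and choose $h$ so that \eqref{hopf} holds with $1$ in place of $\Rn_0$. We claim that there are $\Rn_0\le1$, $n_0$ and $J_0$ such that all symmetric fixed points of $\M_\lambda$ with $\Rn\le\Rn_0$ and $n\ge n_0$ satisfy $J\le J_0$.

Otherwise there are fixed points $v_j$ with $\Rn_j\to0$, $n_j\to\infty$ and $J_j\to\infty$. Put $\hat v_j=v_j/J_j$. By Lemma \ref{axlem} and \eqref{axeq}, $\curl\Delta\hat v_j\to0$ in $L^2_{loc}(\overline\Om)$. By \eqref{S2}, a subsequence converges in $W^{1,2}_{loc}(\overline\Om)$ to a solenoidal field $\hat v$. In view of \eqref{sob},
\[
\hat v\in L^6(\Om),\qquad\nabla\hat v\in L^2(\Om),\qquad\hat v=0\ \text{ on }\de\Om,\qquad\curl\Delta\hat v=0 .
\]
Since $\Om$ is simply connected, $\hat v$ solves the homogeneous exterior Stokes problem. Hence $\hat v=0$; see \cite[Section V.2]{Ga}.

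The proof of \eqref{energy} used no smallness of $\We$. Dividing that inequality by $J_j^2$ and passing to the limit gives $\frac34\le0$. This contradiction proves the claim.

By Lemma \ref{axlem} the fixed points are bounded in $W^{2,4}(\Om_n)$, so $\M_1$ has a fixed point. The bound on $\|\nabla v\|_{2,2}$ is independent of $n$. Passing to the limit as in Section \ref{ex} proves (i).

\subsection{Prescribed drag}

Let $\mathcal H$ be the Hilbert space of solenoidal fields $w\in W^{1,2}(\Om_n)$ with $w=0$ on $\de\Om$ and $w=\beta(w)e_1$ on $\Sigma_n$ for some constant $\beta(w)$. Its norm is $\|\nabla w\|_2$. For symmetric $v\in\mathcal H\cap W^{2,4}$ put $z=\lambda\Rn\TT_{v,\lambda\We}\om$, and define $\tilde v\in\mathcal H$ by
\[
\int\nabla\tilde v:\nabla w+\int(z\times v)\cdot w=D_*\beta(w)\qquad\text{for all }w\in\mathcal H .
\]
Then $\tilde v$ is symmetric and solves the same Stokes system as before, with the boundary value $\beta(\tilde v)e_1$ on $\Sigma_n$. So $v\mapsto\tilde v$ is again a compact homotopy, constant for $\lambda=0$, and its fixed points satisfy \eqref{fix} and \eqref{axeq}.

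At a fixed point, the choice $w=v$ and \eqref{sob} give
\begin{equation}\label{drag}
J^2=D_*\beta(v)\le CD_*J .
\end{equation}
By Lemma \ref{axlem} and degree theory there is a fixed point $v_n$ for $\lambda=1$. The quantities $\beta_n=\beta(v_n)$, $\|v_n-\beta_ne_1\|_6$ and $\|\nabla v_n\|_{2,2}$ are bounded independently of $n$.

We next compute the drag of $v=v_n$. Let $\nu$ be the outer normal on $\Sigma_n$, so that $\nu_1=0$. The choice $w=h$ gives $\int_{\Sigma_n}\de_\nu v_1\,dS=D_*$. On $\Sigma_n$ we have $\nabla v=\de_\nu v\otimes\nu$ and $\de_\nu v\cdot\nu=0$. It follows that
\[
T\nu\cdot e_1=\de_\nu v_1+\We\beta_n\,\de_1(A\nu\cdot e_1)\qquad\text{on }\Sigma_n .
\]
The last term integrates to zero by periodicity. Integrating the momentum equation over $\Om_n$, we conclude that $D_1=D_*$.

Testing the momentum equation with $h-e_1$ gives
\[
D_1=\int_{\Om'}(T-\Rn v\otimes v):\nabla h,
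\]
an expression from which the pressure drops out. It is continuous under the convergence used in Section \ref{ex}. So a subsequence of $v_n$ converges to a solution $v$ with $D_1=D_*$, $v-\beta e_1\in L^6$ and $\nabla v\in W^{2,2}$, where $\beta=\lim\beta_n\ge0$.

If $\beta=0$, then \eqref{drag} gives $v=0$ and hence $D_1=0$, which is impossible. Therefore $\beta>0$, and (ii) is proved. \qed

\end{document}
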